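\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Schubert decompositions by elimination and sorting]{Schubert decompositions of ind-varieties of generalized flags by elimination and sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be $GL(\infty)$, $O(\infty)$ or $Sp(\infty)$, and let $\bB$ and $\bP$ be splitting Borel and parabolic subgroups with a common splitting Cartan subgroup. Fresse and Penkov showed that the $\bB$-orbits on $\bG/\bP$ are affine spaces, described their closures, and determined when they are finite dimensional. We give a short proof of these results by linear algebra. It treats the three groups together and assumes nothing about finite-dimensional Schubert cells. We also correct the dimension formula in the isotropic case.

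We then deduce their smoothness criterion for Schubert ind-varieties from one lemma on fixed points. This proof does not need the technical hypothesis under which the criterion was known.
\end{abstract}

\maketitle

\section{Introduction}

A Borel subgroup of a reductive group cuts each flag variety into affine cells. For a classical ind-group $\bG$, the role of flag varieties is played by the quotients $\bG/\bP$ by splitting parabolic subgroups, which Dimitrov and Penkov \cite{DP} realized as ind-varieties of generalized flags. Fresse and Penkov \cite{FP} studied the orbits on $\bG/\bP$ of a splitting Borel subgroup $\bB$ which shares a splitting Cartan subgroup with $\bP$, but need not be conjugate to a subgroup of $\bP$. Their main result \cite[Theorems 1 and 2]{FP} says that these orbits form a cell decomposition, and gives the dimensions and closures of the cells. They complement it with criteria for the cells to be finite dimensional \cite[Theorem 3]{FP} and for their closures to be smooth \cite[Theorem 4]{FP}. The survey \cite{IP} gives an account of this work.

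In this paper we prove all four theorems directly. In \cite{FP} the decomposition is obtained in the limit from its finite-dimensional counterpart, which is quoted for each type of group together with the behaviour of cells under embeddings. Here Gaussian elimination exhibits each orbit at once as a linear subspace of an open chart. The echelon form is unique, and this settles the isotropic case as well. The closure relations come from sorting a finite sequence. Sorting also proves the finite-dimensionality criteria in a few lines, in place of the theory of length functions on infinite Weyl groups developed in \cite[Section 5.1]{FP}. One formula of \cite{FP} needs a correction; see Remark \ref{correction}.

The last section concerns smoothness. The argument of \cite{FP} builds local retractions between finite-dimensional Schubert varieties. It distinguishes four cases and requires a hypothesis (H) on the flags stabilized by $\bB$ and $\bP$, whose necessity is left open there. We use no retractions, and the criterion holds without (H).

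Most of our tools are classical. Echelon forms and rank conditions for Schubert cells go back to Ehresmann \cite{E}; see \cite[Chapter 10]{F}. Passing to the fixed points of an involution by uniqueness of a normal form is Steinberg's method \cite{St}. The rank criterion for the Bruhat order in types B and C is due to Proctor \cite{P}, and our proof of it is a form of Deodhar's lifting argument \cite{D}. Smoothness of torus fixed loci \cite{I} is used in \cite{BB} and in \cite{FP} to compare two finite-dimensional Schubert varieties. Our Lemma \ref{fixed} allows one to apply this idea to the ind-variety itself; a related statement on involutions of formally smooth ind-schemes is \cite[Lemma 97]{CY}. Finally, Gallup \cite{G} has carried the classical proof of the Bruhat decomposition over to a different kind of infinite flag space.

\section{Preliminaries}

The ground field $\K$ is algebraically closed of characteristic zero. Angle brackets denote linear span.

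\subsection{Ind-varieties}\label{indvar}

An \emph{ind-variety} is the union $\mathbf{Y}$ of a chain $Y_1\subset Y_2\subset\cdots$ of closed embeddings of varieties. A subset is closed if it meets each $Y_n$ in a closed set. A vector space of finite or countable dimension $d$, exhausted by finite-dimensional subspaces, is the affine space $\mathbb{A}^d$.

Let $x\in\mathbf{Y}$; dropping some terms, we may assume $x\in Y_1$. Let $\m_n$ be the maximal ideal of $x$ in $Y_n$ and $C_n=\m_n/\m_n^2$. The point $x$ is \emph{smooth} if the natural map
\begin{equation}\label{smooth}
\varprojlim_n S^j(C_n)\longrightarrow\varprojlim_n\m_n^j/\m_n^{j+1}
\end{equation}
is bijective for all $j$. This does not depend on the exhaustion \cite[Chapter 4]{K}. A point which is smooth on every $Y_n$ is clearly smooth on $\mathbf{Y}$. We write $\Sing$ for the set of points which are not smooth.

\subsection{Ind-groups}

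Let $V$ be a vector space with a countably infinite basis $E$. The entries of an operator $y$ are given by $y(f)=\sum_e y_{e,f}\,e$. For finite $I\subset E$, let $GL(I)$ be the group $GL(\langle I\rangle)$, acting trivially on $E\setminus I$.

In the \emph{linear case}, $\bG=\bigcup_I GL(I)$. Every finite $I\subset E$ is called \emph{admissible}, and $W(I)$ is its group of permutations.

In the \emph{isotropic case}, $V$ carries a nondegenerate symmetric or skew-symmetric form $\omega$, and $E$ carries an involution $e\mapsto\bar e$ such that $\omega(e,f)\neq0$ only for $f=\bar e$. As in \cite{FP}, the involution has exactly one fixed point $e_0$ in the orthogonal case, and none in the symplectic case. Conditions involving $e_0$ are void outside the orthogonal case. Now $\bG$ is the subgroup of $\bigcup_I GL(I)$ preserving $\omega$. A finite set $I$ is \emph{admissible} if $\bar I=I$ and $e_0\in I$, and $W(I)$ consists of the permutations of $I$ which commute with the involution.

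We write $y^*$ for the adjoint of $y$ and put $\theta(g)=(g^*)^{-1}$, so that $g$ preserves $\omega$ if and only if $\theta(g)=g$. Taking the adjoint moves the entry at $(e,f)$ to $(\bar f,\bar e)$, up to a nonzero factor. The equation $y^*=-y$ reads
\begin{equation}\label{skew}
\omega(e,\bar e)\,y_{e,f}+\omega(f,\bar f)\,y_{\bar f,\bar e}=0\qquad(e,f\in E).
\end{equation}

In both cases $I$ and $J$ always denote admissible sets, $\bW=\bigcup_I W(I)$, and $\bH\subset\bG$ is the subgroup of diagonal matrices.

\section{Ind-varieties of generalized flags}

Let $\bB$ and $\bP$ be splitting Borel and parabolic subgroups of $\bG$ containing $\bH$. We recall from \cite{DP} the description of $\bB$, $\bP$ and $\bG/\bP$ in terms of which the results are stated. The reader may take it as a definition.

The group $\bB$ consists of the elements of $\bG$ which are upper triangular for a certain total order on $E$. In the isotropic case the involution reverses this order.

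Let $A$ be a totally ordered set. A surjection $\sigma:E\to A$ defines the generalized flag
\[\cF_\sigma=(F_{\sigma,\alpha})_{\alpha\in A},\qquad F_{\sigma,\alpha}=\langle e\in E:\sigma(e)\le\alpha\rangle.\]
We record a generalized flag $\cG=(G_\alpha)$ by the spaces denoted $G''_\alpha$ in \cite{FP}; its other members are the spaces $G'_\alpha=\sum_{\beta<\alpha}G_\beta$. The group $\bP$ is the stabilizer of some $\cF_{\sigma_0}$.

In the isotropic case $A$ has an order-reversing involution $\alpha\mapsto\bar\alpha$. Put $\bar\sigma(e)=\overline{\sigma(\bar e)}$ and $\cG^\perp=((G'_{\bar\alpha})^\perp)_{\alpha\in A}$. Then $\bar\sigma_0=\sigma_0$, and $\cG$ is called \emph{isotropic} if $\cG^\perp=\cG$. Directly from the definitions,
\begin{equation}\label{perp}
(g\cF_\sigma)^\perp=\theta(g)\cF_{\bar\sigma}\qquad\text{for }g\in GL(I).
\end{equation}

The group $\bW$ acts on surjections by $w\cdot\sigma=\sigma w^{-1}$. Let $\Sigma=\bW\cdot\sigma_0\cong\bW/\bW_{\bP}$, where $\bW_{\bP}$ is the stabilizer of $\sigma_0$. For $\sigma\in\Sigma$, every $\cG\in GL(I)\cF_\sigma$ satisfies
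\begin{equation}\label{split}
G_\alpha=(G_\alpha\cap\langle I\rangle)\oplus\langle e\in E\setminus I:\sigma(e)\le\alpha\rangle.
\end{equation}
Thus $GL(I)\cF_\sigma$ is a variety of ordinary flags in $\langle I\rangle$. Let $X(\sigma,I)$ be this variety in the linear case, and its closed subvariety of isotropic flags in the isotropic case. It depends only on $I$ and the orbit $W(I)\cdot\sigma$. For any $\sigma\in\Sigma$ we have, as ind-varieties,
\[\bX:=\bG/\bP=\bigcup_I X(\sigma,I).\]

\section{Schubert decomposition of $\bG/\bP$}\label{statements}

We state here the results on orbits, and prove them in Section \ref{proofs}.

\subsection{The cells and their closures}\label{cells}

\emph{Relative position.} The \emph{pivot} of a nonzero vector is the largest element of $E$ occurring in it. The pivots of a subspace are those of its nonzero vectors. Put
\[\sigma_\cG(e)=\min\{\alpha\in A: e\text{ is a pivot of }G_\alpha\}.\]

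\emph{Inversions.} An \emph{inversion} of $\sigma\in\Sigma$ is a pair $(e,f)$ with $e<f$ and $\sigma(e)>\sigma(f)$. In the linear case let $d(\sigma)\le\infty$ be the number of inversions. In the isotropic case let $d(\sigma)$ be the number of inversions with $e\le\bar f$ and $f\neq e_0$.

\emph{Bruhat order.} For $e<f$ in $E\setminus\{e_0\}$, the \emph{reflection} $s_{e,f}\in\bW$ exchanges $e$ and $f$. In the isotropic case with $f\ne\bar e$ it also exchanges $\bar e$ and $\bar f$. It fixes everything else. For $\tau\in\Sigma$ write $\tau\to\tau s_{e,f}$ if $\tau(e)<\tau(f)$. Write $\tau\le\sigma$ if a finite, possibly empty, chain of arrows leads from $\tau$ to $\sigma$.

\begin{theorem}[cf.\ {\cite[Theorems 1 and 2]{FP}}]\label{main}
Let $\bG$ be any of the three ind-groups.
\begin{itemize}
\item[\rm(a)] $\bX=\bigsqcup_{\sigma\in\Sigma}\bB\cF_\sigma=\bigsqcup_{w\in\bW/\bW_{\bP}}\bB\cF_{\sigma_0w^{-1}}$.
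\item[\rm(b)] For $\cG\in\bX$, the map $\sigma_\cG$ is well defined, and it is the unique $\sigma\in\Sigma$ with $\cG\in\bB\cF_\sigma$.
\item[\rm(c)] For $\sigma\in\Sigma$, the orbit $\bB\cF_\sigma$ is locally closed and isomorphic to $\mathbb{A}^{d(\sigma)}$.
\item[\rm(d)] For $\sigma,\tau\in\Sigma$, we have $\bB\cF_\tau\subset\overline{\bB\cF_\sigma}$ if and only if $\tau\le\sigma$.
\end{itemize}
\end{theorem}

\begin{remark}\label{correction}
In the arXiv text of \cite{FP}, the isotropic count has the condition $e<\bar e$ in place of $e\le\bar f$. This counts some roots twice. Take $E=A=\mathbb{Z}\setminus\{0\}$, $\bar e=-e$, $\sigma_0=\mathrm{id}$, and let $\sigma$ change the signs of $\pm1,\pm2$. The orbit is the open cell in the full flag variety of $Sp_4$, of dimension $4$. The count in \cite{FP} gives $5$, as it includes both $(-2,1)$ and $(-1,2)$.
\end{remark}

\subsection{Cells of finite dimension}

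\begin{theorem}[{\cite[Theorem 3]{FP}}]\label{finite}
{\rm(a)} The following are equivalent:
\begin{itemize}
\item[\rm(i)] some $\bG$-conjugate of $\bB$ lies in $\bP$;
\item[\rm(ii)] some $\bB$-orbit in $\bX$ has finite dimension;
\item[\rm(iii)] $\bB$ has a fixed point in $\bX$.
\end{itemize}
The fixed point is then unique.

{\rm(b)} Let $\bP\neq\bG$. All $\bB$-orbits in $\bX$ have finite dimension if and only if the conditions in {\rm(a)} hold and the ordered set $E$ embeds in $\mathbb{Z}$.
\end{theorem}

\section{Proofs of the results of Section \ref{statements}}\label{proofs}

\subsection{Elimination}

For a surjection $\sigma:E\to A$, let $\mathfrak{n}_\sigma(I)$ be the space of matrices supported on the pairs $(e,f)\in I\times I$ with $\sigma(e)>\sigma(f)$. It is a nilpotent associative algebra. Hence $N_\sigma(I)=1+\mathfrak{n}_\sigma(I)$ is a group, and $\exp:\mathfrak{n}_\sigma(I)\to N_\sigma(I)$ is an isomorphism of varieties. Only the identity of $N_\sigma(I)$ fixes $\cF_\sigma$. In the isotropic case $\theta$ maps $N_\sigma(I)$ to $N_{\bar\sigma}(I)$. So, if $\bar\sigma=\sigma$ and $u\in N_\sigma(I)$, formula \eqref{perp} gives
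\begin{equation}\label{iso}
u\cF_\sigma\text{ is isotropic}\iff\theta(u)=u.
\end{equation}
Invertible upper triangular matrices preserve pivots. Therefore
\begin{equation}\label{pivot}
\sigma_{b\cF_\tau}=\tau\qquad\text{for every upper triangular }b\in GL(I).
\end{equation}

\begin{lemma}\label{echelon}
Let $\sigma\in\Sigma$. Every $\cG\in X(\sigma,I)$ can be written as $u\cF_\tau$ with $\tau\in W(I)\cdot\sigma$ and $u\in\bB\cap N_\tau(I)$.
\end{lemma}

\begin{proof}
The pivot sets of the spaces $M_\alpha=G_\alpha\cap\langle I\rangle$ are nested and have cardinalities $\dim M_\alpha=|\{e\in I:\sigma(e)\le\alpha\}|$. Hence they are the sets $\{e\in I:\tau(e)\le\alpha\}$, for a map $\tau$ obtained by permuting the values of $\sigma$ on $I$. For $f\in I$, take a vector of $M_{\tau(f)}$ with pivot $f$, eliminate from it the other pivots of $M_{\tau(f)}$, and rescale. The result is a vector
\[u(f)\in M_{\tau(f)}\cap\bigl(f+\langle e\in I:e<f,\ \tau(e)>\tau(f)\rangle\bigr).\]
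This defines an upper triangular $u\in N_\tau(I)$. By \eqref{split} and equality of dimensions, $u\cF_\tau=\cG$. The linear case is proved.

In the isotropic case we also have $\cG=\cG^\perp=\theta(u)\cF_{\bar\tau}$ with $\theta(u)$ upper triangular. Thus $\bar\tau=\tau$ by \eqref{pivot}, and $u\in\bB$ by \eqref{iso}. Finally, $\sigma$ and $\tau$ send equally many pairs $\{e,\bar e\}\subset I\setminus\{e_0\}$ onto each set $\{\alpha,\bar\alpha\}$. Matching these pairs shows that $\tau\in W(I)\cdot\sigma$.
\end{proof}

For $\sigma\in\Sigma$, let $\mathfrak{u}_\sigma(I)$ be $\mathfrak{n}_\sigma(I)$ in the linear case and $\{y\in\mathfrak{n}_\sigma(I):y^*=-y\}$ in the isotropic case. Put $\mathfrak{u}_\sigma=\bigcup_I\mathfrak{u}_\sigma(I)$.

\begin{lemma}\label{chart}
The map $\Phi_\sigma(y)=\exp(y)\cF_\sigma$ is an isomorphism of $\mathfrak{u}_\sigma$ onto an open subset $\mathbf{U}_\sigma\subset\bX$. It maps $\mathfrak{u}_\sigma(I)$ onto $\mathbf{U}_\sigma\cap X(\sigma,I)$.
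\end{lemma}

\begin{proof}
Define $\mathbf{U}_\sigma$ by the conditions $V=G_\alpha\oplus\langle e:\sigma(e)>\alpha\rangle$ for all $\alpha$. On $GL(I)\cF_\sigma$ these amount to finitely many open conditions, and they hold on $N_\sigma(I)\cF_\sigma$. If $\cG\in GL(I)\cF_\sigma$ satisfies them, let $u(f)$ be the component of $f$ in $G_{\sigma(f)}$. Then $u\in N_\sigma(I)$ depends regularly on $\cG$, and $u\cF_\sigma=\cG$. So $\cG\mapsto\log u$ inverts $\Phi_\sigma$ in the linear case. The isotropic case follows from \eqref{iso}, since $\theta(\exp y)=\exp(-y^*)$.
\end{proof}

\subsection{Sorting}

We define the \emph{blocks} of a reflection $s=s_{e,f}$ to be the pairs which it exchanges, with one exception: in the orthogonal case the only block of $s_{e,\bar e}$ is $\{e,e_0,\bar e\}$. Thus $s$ reverses each block. A map $\rho\in\Sigma$ is either constant on each block of $s$, or strictly increasing on each, or strictly decreasing on each.

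For $\rho\in\Sigma$, $e\in E$ and $\alpha\in A$, put
\[r^I_\rho(e,\alpha)=|\{f\in I:f\ge e,\ \rho(f)\le\alpha\}|.\]
We compare these functions pointwise.

\begin{lemma}\label{sorting}
Let $\sigma\in\Sigma$.
\begin{itemize}
\item[\rm(a)] Exactly one element of $W(I)\cdot\sigma$ is nondecreasing on $I$.
\item[\rm(b)] If $\tau\in W(I)\cdot\sigma$ and $r^I_\tau\le r^I_\sigma$, then $\tau\le\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof all maps lie in $W(I)\cdot\sigma$, and all arrows use reflections in $W(I)$. Call such a reflection $s$ \emph{simple} if its blocks are intervals of $I$. Any two consecutive elements of $I$ lie in a block of a simple reflection. So if $\rho$ is not nondecreasing on $I$, it decreases on the blocks of some simple $s$, and $\rho s$ has fewer inversions in $I\times I$. This gives existence in (a). Uniqueness holds because the multiset of values on $I$ is fixed.

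Given a simple $s$, denote the maps $\rho,\rho s$ by $\rho^-,\rho^+$, where $\rho^-$ is nondecreasing on the blocks. Then $\rho^-\le\rho^+$. We claim that
\begin{equation}\label{lifting}
r^I_\rho\le r^I_\pi\ \Longrightarrow\ r^I_{\rho^-}\le r^I_{\pi^-},
\qquad\qquad
\rho\le\pi\ \Longrightarrow\ \rho^+\le\pi^+.
\end{equation}
For the first implication, number $I$ as $1,\dots,n$, fix $\alpha$, and write $r(j)=r^I_\rho(j,\alpha)$, with $r(n+1)=0$. Sorting $\rho$ on an interval $[a,b]$ moves the values $\le\alpha$ to its left end. It replaces $r(j)$, for $a<j\le b$, by
\[\max\{r(b+1),\ r(a)-(j-a)\},\]
and leaves the other values unchanged. This operation is monotone in $r$.

For the second implication we may assume $\rho\to\pi=\rho s_{a,b}$. If $s_{a,b}=s$, then $\rho^+=\pi^+$. Otherwise $a$ and $b$ are not in a common block of $s$, so $s(a)<s(b)$ and $\rho s\to\rho s\,s_{s(a),s(b)}=\pi s$. Thus both $\rho$ and $\rho s$ are $\le\pi^+$.

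We prove (b) by induction on the number of inversions of $\sigma$ in $I\times I$. If there are none, then $\sigma$ is sorted on $I$, so $r^I_\sigma\le r^I_\tau$. Hence $r^I_\tau=r^I_\sigma$ and $\tau=\sigma$. Otherwise choose a simple $s$ with $\sigma=\sigma^+\ne\sigma^-$. The first implication and the induction hypothesis give $\tau^-\le\sigma^-$. The second then gives $\tau\le\tau^+\le\sigma^+=\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Parts (a) and (b) follow from Lemma \ref{echelon} and \eqref{pivot}.

(c) Let $\mathfrak{b}_\sigma\subset\mathfrak{u}_\sigma$ be the subspace of upper triangular matrices. Since $\exp$ and $\log$ preserve upper triangularity, Lemma \ref{echelon} and \eqref{pivot} give
\[\bB\cF_\sigma=\Phi_\sigma(\mathfrak{b}_\sigma).\]
By Lemma \ref{chart}, the orbit is locally closed and isomorphic to the vector space $\mathfrak{b}_\sigma$.

This space consists of the matrices with finite support in the set of inversions of $\sigma$, subject to \eqref{skew} in the isotropic case. So it has one free entry for each inversion $(e,f)$ in the linear case, for each inversion with $e\le\bar f$ in the symplectic case, and for each inversion with $e<\bar f$ in the orthogonal case. In the last case $(e,e_0)$ is an inversion if and only if $(e,\bar e)$ is one. Hence $\dim\mathfrak{b}_\sigma=d(\sigma)$ in all cases.

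(d) Put
\[Z_I=\{\cG\in X(\sigma,I):r^I_{\sigma_\cG}\le r^I_\sigma\},\qquad\mathbf{Z}=\bigcup_I Z_I.\]
The number $r^I_{\sigma_\cG}(e,\alpha)$ counts the pivots $\ge e$ of $G_\alpha\cap\langle I\rangle$. It is therefore the rank of the coordinate projection of this space to $\langle f\in I:f\ge e\rangle$, and $Z_I$ is closed. For $\cG\in X(\sigma,I)$ the maps $\sigma_\cG$ and $\sigma$ agree outside $I$, so $Z_J\cap X(\sigma,I)=Z_I$ whenever $J\supset I$. Thus $\mathbf{Z}$ is closed. It suffices to prove that
\begin{equation}\label{cycle}
\overline{\bB\cF_\sigma}\ \subset\ \mathbf{Z}\ \subset\ \bigcup_{\tau\le\sigma}\bB\cF_\tau\ \subset\ \overline{\bB\cF_\sigma}.
\end{equation}
The first inclusion holds because $\bB\cF_\sigma\subset\mathbf{Z}$. The second follows from Lemmas \ref{echelon} and \ref{sorting}(b).

Orbit closures are $\bB$-stable, so for the third we need only show that $\tau\to\sigma=\tau s$ implies $\cF_\tau\in\overline{\bB\cF_\sigma}$. Here $\sigma$ decreases on the blocks of $s$. By the description of $\mathfrak{b}_\sigma$, some $y\in\mathfrak{b}_\sigma$ has its nonzero entries exactly at the pairs $(a,b)$ with $a<b$ consecutive in a block. On the span of a block, $y$ is a nilpotent Jordan block of size $2$ or $3$. As $t\to\infty$, the image under $\exp(ty)$ of the span of the last $j$ basis vectors of the block tends to the span of the first $j$. Indeed, in a Jordan basis the nontrivial images are
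\[\langle v_2+tv_1\rangle,\qquad\langle v_3+tv_2+\tfrac{t^2}{2}v_1\rangle,\qquad\langle v_2+tv_1,\ v_3+\tfrac t2v_2\rangle.\]
Hence $\cF_\tau=\lim_{t\to\infty}\Phi_\sigma(ty)$ lies in $\overline{\bB\cF_\sigma}$. \qed

\subsection{Proof of Theorem \ref{finite}}

By the description of $\mathfrak{b}_\sigma$, the orbit $\bB\cF_\sigma$ has finite dimension if and only if $\sigma$ has finitely many inversions. It is a point if and only if $\sigma$ is nondecreasing.

(a) The point $g\bP$ is fixed by $\bB$ exactly when $g^{-1}\bB g\subset\bP$, so (i)$\Leftrightarrow$(iii)$\Rightarrow$(ii). Suppose that all inversions of $\sigma$ lie in $I\times I$, and sort $\sigma$ on $I$ by Lemma \ref{sorting}(a). For $f\notin I$, the values of $\sigma$ on $I$ are $\le\sigma(f)$ to the left of $f$ and $\ge\sigma(f)$ to the right of $f$. Sorting preserves this property. So the sorted map is nondecreasing on $E$, and (iii) holds. Any two elements of $\Sigma$ lie in one $W(I)$-orbit for some $I$, so uniqueness also follows from Lemma \ref{sorting}(a).

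(b) By (a) we may assume that $\Sigma$ contains a nondecreasing map $\rho$. Note that $E$ embeds in $\mathbb{Z}$ if and only if all its intervals $[e,f]$ are finite. If they are, every $\sigma\in\Sigma$ lies in $W(I)\cdot\rho$ for an admissible interval $I$, and then all inversions of $\sigma$ lie in $I\times I$.

Suppose that some interval $[e,f]$ is infinite. Since $\bP\ne\bG$, the map $\rho$ is not constant. Enlarge the interval so that $\rho(e)<\rho(f)$ and, in the isotropic case, $f=\bar e$. Every $c$ with $e<c<f$ satisfies $\rho(c)<\rho(f)$ or $\rho(c)>\rho(e)$. Thus $(e,c)$ or $(c,f)$ is an inversion of $\rho s_{e,f}$, and the corresponding orbit has infinite dimension. \qed

\section{Smoothness of Schubert ind-varieties}

For $\sigma\in\Sigma$, put $\bX_\sigma=\overline{\bB\cF_\sigma}$ and $X_{\sigma,I}=\bX_\sigma\cap X(\sigma,I)$. By \eqref{cycle} we have $X_{\sigma,I}=Z_I$. In a chart, $X_{\sigma,I}$ is the fixed locus of a group of diagonal matrices acting on $\bX_\sigma$. We show that it inherits smoothness from $\bX_\sigma$.

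\subsection{A general fact on fixed points}

\begin{lemma}\label{fixed}
Let $U_1\subset U_2\subset\cdots$ be finite-dimensional representations of a group $D$, each a direct sum of characters, with $U_n^D=U_1$. Let $Y_n\subset U_n$ be closed $D$-stable subvarieties with $0\in Y_1\subset Y_2\subset\cdots$. Assume that $Y_1$ is the zero set of a family of polynomials on $U_1$, each of which extends, for every $n$, to a polynomial on $U_n$ vanishing on $Y_n$. If $0$ is smooth on $\bigcup_nY_n$, then it is smooth on $Y_1$.
\end{lemma}

\begin{proof}
Suppose that $0$ is singular on $Y_1$. Then the tangent cone differs from the tangent space $T=C_1^*$. That is, some polynomial $p$ on $U_1$ vanishes on $Y_1$, while its lowest homogeneous component $p_k$, of degree $k$, does not vanish on $T$. Powers of $p$ have the same property. By the Nullstellensatz we may therefore assume that $p$ lies in the ideal generated by the given family. Then $p$ extends, for every $n$, to a polynomial vanishing on $Y_n$.

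We use the notation of Section \ref{indvar}, with $\m_n\subset\K[Y_n]$. Choose $D$-equivariant linear sections $C_n\to\m_n$ which commute with restriction. This can be done inductively: the map $\m_{n+1}\to\m_n\times_{C_n}C_{n+1}$ is onto because $\m_{n+1}^2\to\m_n^2$ is onto, and all these representations are semisimple. The sections give compatible equivariant surjections of algebras
\[\psi_n:\ S_n:=S(C_n)/S^{>k}(C_n)\longrightarrow\K[Y_n]/\m_n^{k+1}.\]
Let $L_n=\ker\psi_n$. The lowest homogeneous component of a nonzero element of $\varprojlim L_n$ would lie in the kernel of \eqref{smooth}. Hence $\varprojlim L_n=0$. Since the $L_n$ have finite dimension, the images of $L_m$ in $L_n$ stabilize as $m\to\infty$. The stable images form a surjective system with zero limit, so they vanish. Thus $L_n\to L_1$ is zero for some $n$.

For this $n$, the restriction $S_n\to S_1$ factors through $\psi_n$. We obtain an equivariant homomorphism
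\[\eta:\K[U_n]\longrightarrow\K[Y_n]\longrightarrow S_1\]
which sends a linear form $z$ to $z|_T$ plus terms of higher degree. The group $D$ acts trivially on $S_1$, so $\eta$ kills the linear forms of nontrivial weight. These generate the ideal of $U_1$. Hence $\eta$ factors through $\K[U_1]$, and there it sends $p$ to $p_k|_T\neq0$. But $\eta$ kills an extension of $p$ which vanishes on $Y_n$. This is a contradiction.
\end{proof}

\subsection{The smoothness criterion}

The next statement is \cite[Theorem 4]{FP} without hypothesis (H).

\begin{theorem}\label{criterion}
Let $\sigma\in\Sigma$. Then $\Sing(X_{\sigma,I})\subset\Sing(X_{\sigma,J})$ whenever $I\subset J$, and for every admissible $I_0$ we have
\[\Sing(\bX_\sigma)=\bigcup_{I\supset I_0}\Sing(X_{\sigma,I}).\]
In particular, either $\bX_\sigma$ and all $X_{\sigma,I}$ are smooth, or $\bX_\sigma$ is singular and so is $X_{\sigma,I}$ for all sufficiently large $I$.
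\end{theorem}

\begin{proof}
A point which is smooth on $X_{\sigma,I}$ for all large $I$ is smooth on $\bX_\sigma$. It remains to show that a point $x\in X_{\sigma,I}$ which is smooth on $\bX_\sigma$, or on some $X_{\sigma,J}$ with $J\supset I$, is smooth on $X_{\sigma,I}$. The group $\bB\cap GL(I)$ preserves all these varieties. By Lemma \ref{echelon} we may thus assume $x=\cF_\tau$ with $\tau\in W(I)\cdot\sigma$.

For $J\supset I$ put $U_J=\mathfrak{u}_\tau(J)$ and $Y_J=\Phi_\tau^{-1}(X_{\sigma,J})\subset U_J$. Let $D\subset\bH$ be the subgroup fixing each vector of $I$. It acts on $U_J$ by conjugation and preserves $Y_J$. An element $h\in D$ multiplies the entry at $(e,f)$ by $h_{e,e}/h_{f,f}$. For $e\ne f$ this character is trivial only if $e,f\in I$. Hence $U_J^D=U_I$.

For $y\in U_J$, let $M^J_{e,\alpha}(y)$ be the submatrix of $\exp y$ with rows $\{f\in J:f\ge e\}$ and columns $\{f\in J:\tau(f)\le\alpha\}$. Since $X_{\sigma,J}=Z_J$, the variety $Y_J$ is the zero set of the minors of size $r^J_\sigma(e,\alpha)+1$ of the matrices $M^J_{e,\alpha}$. If $y\in U_I$, then $M^J_{e,\alpha}(y)$ is, apart from zero rows and columns, the direct sum of $M^I_{e,\alpha}(y)$ and an identity matrix. The latter has size $r^J_\sigma(e,\alpha)-r^I_\sigma(e,\alpha)$, because $\tau=\sigma$ outside $I$. So each minor defining $Y_I$ is, up to sign, the restriction of a minor vanishing on $Y_J$.

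We conclude by Lemma \ref{fixed}, applied to an exhaustion of $E$ starting with $I$, or to the chain $I\subset J\subset J\subset\cdots$.
\end{proof}

\subsection{An example}

Lakshmibai and Sandhya \cite{LS} proved that the Schubert variety of a permutation $w$ in a variety of complete flags is smooth if and only if $w$ avoids the patterns $3412$ and $4231$. This now extends to all maximal generalized flags, without the restriction made in \cite[Corollary 3]{FP}.

\begin{corollary}
In the linear case, let $\sigma\in\Sigma$ be bijective. Then $\bX_\sigma$ is singular if and only if there are $e_1<e_2<e_3<e_4$ in $E$ with
\[\sigma(e_3)<\sigma(e_4)<\sigma(e_1)<\sigma(e_2)\quad\text{or}\quad\sigma(e_4)<\sigma(e_2)<\sigma(e_3)<\sigma(e_1).\]
\end{corollary}

\begin{proof}
The variety $X_{\sigma,I}=Z_I$ is the Schubert variety of the permutation which lists $I$ by increasing value of $\sigma$. Both patterns are their own inverses, so the claim follows from \cite{LS} and Theorem \ref{criterion}.
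\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S.~Billey, T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups 8 (2003), 321--332.

\bibitem{CY} T.-H.~Chen, L.~Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties}, arXiv:2310.20006.

\bibitem{D} V.~Deodhar, \emph{Some characterizations of Bruhat ordering on a Coxeter group and determination of the relative M\"obius function}, Invent. Math. 39 (1977), 187--198.

\bibitem{DP} I.~Dimitrov, I.~Penkov, \emph{Ind-varieties of generalized flags as homogeneous spaces for classical ind-groups}, Int. Math. Res. Not. 2004, no.~55, 2935--2953.

\bibitem{E} C.~Ehresmann, \emph{Sur la topologie de certains espaces homog\`enes}, Ann. of Math. 35 (1934), 396--443.

\bibitem{FP} L.~Fresse, I.~Penkov, \emph{Schubert decompositions for ind-varieties of generalized flags}, arXiv:1506.08263.

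\bibitem{F} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{G} N.~Gallup, \emph{Well-ordered flag spaces as functors of points}, arXiv:2112.00327.

\bibitem{IP} M.~Ignatyev, I.~Penkov, \emph{Ind-varieties of generalized flags: a survey of results}, arXiv:1701.08478.

\bibitem{I} B.~Iversen, \emph{A fixed point formula for action of tori on algebraic varieties}, Invent. Math. 16 (1972), 229--236.

\bibitem{K} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{LS} V.~Lakshmibai, B.~Sandhya, \emph{Criterion for smoothness of Schubert varieties in $Sl(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 45--52.

\bibitem{P} R.~Proctor, \emph{Classical Bruhat orders and lexicographic shellability}, J. Algebra 77 (1982), 104--126.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

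\end{thebibliography}

\end{document}
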